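\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,mathtools,bm,stmaryrd,hyperref}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\tcx}{tcx}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\id}{id}
\newcommand{\Poin}{\mathsf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\f}{{\bm{f}}}
\newcommand{\uu}{{\bm{u}}}
\newcommand{\xx}{{\bm{x}}}
\newcommand{\yy}{{\bm{y}}}
\newcommand{\Poly}{\mathcal{S}}
\newcommand{\del}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

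\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{ }
\theoremstyle{remark}
\newtheorem{Construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Growth of Tor modules over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a local complete intersection, the number of generators of $\Ext^i(M,N)$ grows polynomially in $i$. We show that the number of generators of $\Tor_i(M,N)$ can exceed any prescribed function of $i$, already in codimension two. So Tor-complexity can differ from complexity, which answers a question of Dao, and it can even be infinite. For rings containing a field we find the exact dimensions at which Tor stops behaving like Ext. The Poincar\'e series of a pair is rational up to dimension one, the two complexities agree up to dimension three, they differ by at most one in dimension four, and in dimension five there is no bound.
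\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a local complete intersection of codimension $c$, let $M$ and $N$ be finitely generated $R$-modules, and write $\nu(-)$ for the minimal number of generators. This article is concerned with the following problem: \emph{How fast can $\nu(\Tor_i^R(M,N))$ grow with $i$, and how does it compare with $\nu(\Ext^i_R(M,N))$?}

For Ext the answer goes back to Gulliksen \cite{G}. The graded module $\Ext_R^*(M,N)$ is finitely generated over a polynomial ring of $c$ cohomology operators. Hence the Bass series of the pair $(M,N)$ is rational, and the \emph{complexity} $\cx_R(M,N)$, which is the least $r\geq0$ with $\nu(\Ext^i_R(M,N))=O(i^{r-1})$, is at most $c$. Replacing Ext by Tor gives the \emph{Poincar\'e series} $\Poin^R_{M,N}(t)$ and the \emph{Tor-complexity} $\tcx_R(M,N)$. Pollitz \cite[5.7, 5.9]{Pol} showed that all four invariants are preserved by suitable perturbations of the equations of $R$, with parallel arguments for Ext and for Tor.

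The growth of Tor is harder to determine, because $\Tor^R_*(M,N)$ is usually neither noetherian nor artinian over the operators. Avramov and Buchweitz \cite[6.1]{SV} proved that $\cx_R(M,N)=0$ if and only if $\tcx_R(M,N)=0$. The most general result we know of is due to Dao \cite[4.1, 5.4]{Dao}: \emph{If $\Tor_i^R(M,N)$ has finite length for $i\gg0$, then $\tcx_R(M,N)=\cx_R(M,N)$, and these lengths have a rational generating function.} Dao \cite[5.6]{Dao} raised the question whether the two complexities agree for every pair of modules.

Our first main result, contained in Theorem \ref{wild}, shows that they do not, and that Tor obeys no growth condition at all.

\begin{Theorem}
Let $k$ be a field, let $R$ be either of the complete intersections
$$\frac{k\ps{x_1,\ldots,x_5,u_1,\ldots,u_7}}{(u_1^2,\ldots,u_7^2)}\qquad\text{and}\qquad\frac{k\ps{x_1,\ldots,x_{13},u_1,u_2}}{(u_1^2,u_2^2)},$$
and let $N$ be the quotient of $R$ by the $u_j$. For every function $g\colon\N\to\N$ there is a finitely generated $R$-module $M$ such that
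$$\nu(\Tor^R_i(M,N))\geq g(i)\quad\text{for all }i\geq1.$$
\end{Theorem}

Thus $\tcx_R(M,N)$ can be infinite, and $\Poin^R_{M,N}(t)$ can have radius of convergence zero. Over the second ring this happens although the Betti numbers of $M$ and $N$, and the numbers $\nu(\Ext_R^i(M,N))$, grow at most linearly. The squares play no special role: Theorem \ref{wild} allows any long enough regular sequence in the square of the ideal generated by the $u_j$.

The second main result says what remains true. The relevant invariant is
$$\delta_R(M,N):=\limsup_{i\to\infty}\dim\Tor_i^R(M,N).$$
It is at most the dimension of the singular locus of $R$, and Dao's hypothesis reads $\delta_R(M,N)\leq0$. The following combines Theorems \ref{lower} and \ref{upper}.

\begin{Theorem}
Let $M$ and $N$ be finitely generated modules over a local complete intersection $R$, and set $\delta=\delta_R(M,N)$. Then $\cx_R(M,N)\leq\tcx_R(M,N)$, and:
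\begin{enumerate}
\item if $\delta\leq1$, then $\Poin^R_{M,N}(t)$ is rational;
\item if $R$ contains a field and $\delta\leq3$, then $\tcx_R(M,N)=\cx_R(M,N)$;
\item if $R$ contains a field and $\delta=4$, then $\tcx_R(M,N)\leq\cx_R(M,N)+1$;
\item if $R$ is essentially of finite type over a field, then $\tcx_R(M,N)<\infty$.
\end{enumerate}
\end{Theorem}

All the numerical bounds here are optimal, over every field. Theorem \ref{sharp} gives an irrational Poincar\'e series in dimension two and a pair with $\tcx=\cx+1$ in dimension four. The first theorem rules out any bound in dimension five, and it shows that (4) fails for complete rings. We do not know whether (2) and (3) hold for all complete intersections that contain no field.

There are related results on other invariants of Tor. For graded complete intersections, Chardin, Ghosh and Nemati \cite{CGN} showed that the regularity of Tor is asymptotically linear when $\delta\leq1$ and can be erratic otherwise. Part (1) is a counterpart of their result, and of a theorem of Brodmann, Fumasoli and Tajarod \cite{BFT} on graded local cohomology over a one-dimensional base. It is included for completeness.

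Both theorems come from translating the problem into one about polynomial rings. Given a finitely generated graded module $E$ over $A[\chi_1,\ldots,\chi_c]$, how many generators does $\Hom_A(E_n,A)$ need? When $A$ is regular of dimension at most four, this number is controlled by restricting to a surface or a curve. In the other direction, we construct $E$ so that $\Hom_A(E_n,A)$ records the result of a computation whose instructions are the decimal digits of $n$. The computation runs through all quadruples of polynomials in three variables and compares each with a fixed quadruple of power series. Choosing these series as one chooses Liouville numbers produces arbitrarily many syzygies.

The article is arranged as follows. Section \ref{prelim} fixes notation. Section \ref{models} uses the universal resolutions of Avramov and Buchweitz to carry out the translation in both directions. The two technical sections come next: Section \ref{duals} proves the upper bounds, and Section \ref{subst} contains the constructions. The main theorems are deduced in Section \ref{main}.

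\section{Homological Preliminaries}\label{prelim}

All rings are commutative and noetherian. The letters $M$ and $N$ always denote finitely generated modules. Complexes are graded homologically, $\ell(-)$ denotes length, and $0\in\N$. The zero module counts as maximal Cohen--Macaulay and has dimension $-\infty$.

\begin{chunk}
Let $(R,\m,k)$ be a local ring. The \emph{complexity} of a sequence $(b_i)$ of natural numbers is the least $r\in\N$ with $b_i=O(i^{r-1})$, or $\infty$ if there is none. We write $\cx_R(M,N)$ and $\tcx_R(M,N)$ for the complexities of the sequences $\nu(\Ext_R^i(M,N))$ and $\nu(\Tor^R_i(M,N))$, and we set
$$\Poin^R_{M,N}(t):=\sum_{i\geq0}\nu(\Tor_i^R(M,N))t^i.$$
The ring $R$ is a \emph{complete intersection} if its completion is a regular local ring modulo a regular sequence. We write $(-)^\vee$ for the Matlis dual, taken degreewise on graded modules.
\end{chunk}

\begin{chunk}\label{standard}
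Let $R$ be a complete intersection. We call $(R,M,N)$ a \emph{standard triple} if $R$ is complete, $k$ is infinite and $N$ is maximal Cohen--Macaulay.

A flat local extension $R\to R'$ with $R'/\m R'$ a field preserves dimensions and numbers of generators. Since $R$ is Gorenstein, replacing $N$ by a syzygy only shifts the Ext and Tor modules of large index. So in statements about $\cx$, $\tcx$, $\delta$ and the rationality of $\Poin^R_{M,N}(t)$, one may assume that the triple is standard.
\end{chunk}

\begin{chunk}\label{gull}
Suppose $R=Q/(\f)$, where $Q$ is local and $\f=f_1,\ldots,f_c$ is a $Q$-regular sequence. Then $\Ext^*_R(M,N)$ and $\Tor_*^R(M,N)$ are graded modules over $\Poly:=R[\chi_1,\ldots,\chi_c]$, with each $\chi_j$ of homological degree $-2$. We use two facts about them.
\begin{enumerate}
\item The $\Poly$-module $\Ext^*_R(M,N)$ is finitely generated if and only if $\Ext_Q^i(M,N)=0$ for $i\gg0$; see \cite{G} and \cite[4.2]{AGP}.
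\item If $Q$ is a complete intersection, then $\Ext^i_Q(M,N)=0$ for $i\gg0$ if and only if $\Tor_i^Q(M,N)=0$ for $i\gg0$; see \cite[6.1]{SV}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{intermediate}
Suppose in addition that $Q$ is regular with infinite residue field, and let $0\leq r\leq c$. Then $\cx_R(M,N)\leq r$ if and only if $R$ is the quotient of a complete intersection $Q'$ by a regular sequence of length $r$, with $\Ext^i_{Q'}(M,N)=0$ for $i\gg0$.

The ``if'' part follows from \ref{gull}(1). Conversely, $\cx_R(M,N)$ is the Krull dimension of the graded module $\Ext_R^*(M,N)\otimes_Rk$, when the latter is nonzero. An invertible linear change of $\f$ induces the dual change of the operators \cite[Section 1]{Eis}. So by Noether normalization and Nakayama's lemma we can arrange that $\Ext_R^*(M,N)$ is finitely generated over $R[\chi_1,\ldots,\chi_r]$. These are the operators of $R$ over $Q'=Q/(f_{r+1},\ldots,f_c)$, and \ref{gull}(1) applies.
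\end{chunk}

\begin{chunk}
Let $A$ be a ring. A \emph{family over $A[\chi_1,\ldots,\chi_c]$} is a finitely generated module $E$ over this ring with a decomposition into $A$-modules $E=\bigoplus_{n\geq0}E_n$ such that $\chi_jE_n\subseteq E_{n+1}$. We set
$$E_n^*:=\Hom_A(E_n,A).$$
\end{chunk}

\section{Models for Tor}\label{models}

\begin{chunk}\label{universal}
Keep the notation of \ref{gull}. Let $K$ be the Koszul complex on $\f$ over $Q$, with exterior variables $\xi_1,\ldots,\xi_c$, and set $\Lambda:=R\otimes_QK$. Let $\Gamma$ be the graded $R$-dual of $\Poly$. Given a graded $\Poly$-module $W$ concentrated in even degrees and a DG $\Lambda$-module $Y$, we write $W\boxtimes Y$ for the DG $\Poly$-module $W\otimes_RY$ with differential
$$1\otimes\del^Y+\sum_{j=1}^c\chi_j\otimes\xi_j.$$
Filtering $\Gamma$ by degree shows that $\Gamma\boxtimes-$ preserves quasi-isomorphisms of bounded below DG modules.

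A \emph{Koszul resolution} of $M$ is a quasi-isomorphism $F\to M$ of DG $K$-modules, where $F$ is a nonnegative complex of finitely generated free $Q$-modules. These exist, and they can be chosen bounded when $Q$ is regular. By \cite[2.4]{CD2}, the complex $\Gamma\boxtimes(F\otimes_QR)$ is an $R$-free resolution of $M$, called a \emph{universal resolution}. Its $\Poly$-module structure induces those in \ref{gull}. In particular, there are isomorphisms of graded $\Poly$-modules
$$\Tor_*^R(M,N)\cong\h(\Gamma\boxtimes(F\otimes_QN))\quad\text{and}\quad\Tor^R_*(M,N)^\vee\cong\Ext^*_R(M,N^\vee).$$
\end{chunk}

\begin{lemma}\label{model}
Let $(R,M,N)$ be a standard triple and set $r=\cx_R(M,N)$. There is an isomorphism of graded $R$-modules $\Tor_*^R(M,N)\cong\h(\Gamma\boxtimes Y)$, where $\Gamma$ and $\Lambda$ are formed with $r$ variables and $Y$ is a bounded nonnegative DG $\Lambda$-module whose terms are finitely generated maximal Cohen--Macaulay $R$-modules.
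\end{lemma}

\begin{proof}
Take $Q'$ as in \ref{intermediate} and a Koszul resolution $F$ of $M$ over $Q'$. By \ref{gull}(2), the complex $Y'=F\otimes_{Q'}N$ has bounded homology. Choose $s$ with $\h_i(Y')=0$ for $i\geq s-\dim R$, and let $Y$ be the quotient of $Y'$ by the acyclic DG submodule $Y'_{>s}\oplus\del(Y'_{s+1})$. The terms $Y_i$ with $i<s$ are direct sums of copies of $N$. The depth lemma shows that $Y_s$ is maximal Cohen--Macaulay too.
\end{proof}

\begin{lemma}\label{ann}
For a standard triple there is an ideal $\fa\subseteq\m$ such that $\dim R/\fa\leq\max\{\delta_R(M,N),0\}$ and $\fa\Tor_i^R(M,N)=0$ for $i\gg0$.
\end{lemma}

\begin{proof}
Take $r$ and $Y$ as in Lemma \ref{model}. We may assume $r\geq1$. The graded module $H=\h(\Poly\boxtimes Y)$ is finitely generated over $\Poly=R[\chi_1,\ldots,\chi_r]$, and $H_i=0$ for $i\gg0$. Let $\fb$ be the annihilator in $R$ of $\bigoplus_jH_{\chi_j}$. The \v{C}ech complex gives an exact sequence
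$$0\to\Poly\to\bigoplus_j\Poly_{\chi_j}\to\cdots\to\Poly_{\chi_1\cdots\chi_r}\to\Sigma^{2r}\Gamma\to0$$
of graded $\Poly$-modules that are free over $R$. Applying $-\boxtimes Y$ shows that $\fb^r$ annihilates $\h_i(\Gamma\boxtimes Y)$ for $i\gg0$. We take $\fa=\fb^r\cap\m$. It remains to show that $\fb\not\subseteq\p$ whenever $\p$ is a prime with $\dim R/\p>\delta_R(M,N)$.

For such a prime, $\h(\Gamma\boxtimes Y)_\p$ is nonzero in only finitely many degrees, say $b$ of them. Set $\Poly_e=\Poly/(\chi_1^e,\ldots,\chi_r^e)$. Up to a shift, the Koszul complex on $\chi_1^e,\ldots,\chi_r^e$ with coefficients in $\Gamma$ is a right resolution of $\Poly_e$, and it consists of $2^r$ shifted copies of $\Gamma$. So $\h(\Poly_e\boxtimes Y)_\p$ is nonzero in at most $2^rb$ degrees. For fixed $i$ and large $e$ we have $\h_i(\Poly_e\boxtimes Y)=H_i$. Hence $H_\p$ is nonzero in at most $2^rb$ degrees, and so is annihilated by a power of each $\chi_j$. As $H$ is finitely generated, $\fb$ contains an element outside $\p$.
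\end{proof}

\begin{chunk}\label{cut}
Let $X$ be a DG $\Poly$-module and $\fa\subseteq\m$ an ideal with $\fa\h_i(X)=0$ for $i\gg0$. If $y\in\fa$ is a nonzerodivisor on $X$, then for $i\gg0$ there are exact sequences
$$0\to\h_{i+1}(X)\to\h_{i+1}(X/yX)\to\h_i(X)\to0,$$
so $\fa^2$ annihilates the middle term. Now let $\yy=y_1,\ldots,y_s$ be an $X$-regular sequence in $\fa$, and replace each $y_j$ by its $2^{j-1}$th power. By iteration we obtain an $\Poly$-linear map $\h(X/\yy X)\to\h(X)$ of degree $-s$ that is surjective in large degrees.
\end{chunk}

The next two propositions pass from Tor to families and back.

\begin{proposition}\label{tofamily}
Let $(R,M,N)$ be a standard triple such that $R$ contains a field and $r=\cx_R(M,N)\geq1$. There exist a regular local ring $A$ of dimension $\delta_R(M,N)$, a family $E$ over $A[\chi_1,\ldots,\chi_r]$ and an integer $s$ such that
$$\nu(\Tor^R_i(M,N))\leq\nu\bigl(E^*_{\lfloor(i+s)/2\rfloor}\bigr)\quad\text{for }i\gg0.$$
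\end{proposition}

\begin{proof}
Set $\delta=\delta_R(M,N)$, which is nonnegative by \ref{gull}(2), and $s=\dim R-\delta$. Let $X=\Gamma\boxtimes Y$ be as in Lemma \ref{model}. The ideal $\fa$ of Lemma \ref{ann} contains an $R$-regular sequence $\yy$ of length $s$. By \ref{cut}, we may assume that $\Tor^R_i(M,N)$ is a quotient of $\h_{i+s}(X/\yy X)$ for $i\gg0$.

The ring $R/(\yy)$ is finite over a regular local subring $A$ of dimension $\delta$. The terms of $Y/\yy Y$ are maximal Cohen--Macaulay over $A$, hence free. Therefore the graded $A$-dual of $X/\yy X$ is a finitely generated graded $A[\chi_1,\ldots,\chi_r]$-module, and its differential is linear over that ring. Let $C$ be the cokernel of this differential, graded cohomologically. The module of cycles of $X/\yy X$ in degree $i$ is $\Hom_A(C^i,A)$. So $E_n=C^{2n}\oplus C^{2n+1}$ defines the required family.
\end{proof}

The converse starts from a pair of the kind treated in \cite[5.10]{Pol}, whose Tor is a sum of shifted copies of the graded dual of a polynomial ring. One then takes a cone on a matrix of operators, as in \cite{AvI}.

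\begin{proposition}\label{realize}
Let $Q$ be a local ring, $\uu=u_1,\ldots,u_e$ a $Q$-regular sequence, and $\f=f_1,\ldots,f_c$ a $Q$-regular sequence in $(\uu)^2$ with $c\geq1$. Set $R=Q/(\f)$ and $A=Q/(\uu)$. For each family $E$ over $A[\chi_1,\ldots,\chi_c]$ there are a finitely generated $R$-module $M$ and an integer $s\geq1$ such that:
\begin{enumerate}
\item $E^*_{\lfloor(i+s)/2\rfloor}$ is a direct summand of $\Tor_i^R(M,A)$ for all $i\geq1$;
\item for some Laurent polynomial $q(t)$,
$$\Poin^R_{M,A}(t)=t^{-s}(1+t)^e\sum_{n\geq0}\nu(E_n^*)t^{2n}+\frac{q(t)}{(1-t^2)^c}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the Koszul complex on $\uu$, with exterior variables $\epsilon_1,\ldots,\epsilon_e$. Write $f_j=\sum_lq_{jl}u_l$ with $q_{jl}\in(\uu)$, and let $\xi_j$ act on $F$ as $\sum_lq_{jl}\epsilon_l$. This is a Koszul resolution of $A$. For the associated universal resolution $U$, the complex
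$$U\otimes_RA=(\Gamma\otimes_RA)\otimes_A\textstyle\bigwedge A^e$$
has zero differential.

Place $E_n$ in homological degree $-2n$. Lifting a presentation of $E$ gives a map $\Phi\colon L_1\to L_0$ of finitely generated graded free $\Poly$-modules, concentrated in even degrees, with $\Coker(\Phi\otimes_RA)=E$. Consider the morphism of complexes
$$\psi=\Hom_\Poly(\Phi,U)\colon\Hom_\Poly(L_0,U)\to\Hom_\Poly(L_1,U)$$
and set $X=\Sigma^{-1}\operatorname{cone}(\psi)$. The source and target of $\psi$ are finite sums of shifts of $U$. So $X$ is a complex of finitely generated free $R$-modules with bounded homology. Choose $s\geq1$ with $\h_i(X)=0$ for $i>s$, and let $M=\Coker(X_{s+1}\to X_s)$. For $i\geq1$ we get
$$\Tor^R_i(M,A)\cong\h_{i+s}(X\otimes_RA)\cong\Ker(\psi\otimes A)_{i+s}\oplus\Coker(\psi\otimes A)_{i+s+1}.$$
The kernel is $\Hom_\Poly(E,\Gamma\otimes_RA)\otimes_A\bigwedge A^e$, and the first factor has $E_n^*$ in degree $2n$. Since $e\geq1$, this proves (1). The graded $k$-dual of $\Coker(\psi\otimes k)$ is a finitely generated $k[\chi_1,\ldots,\chi_c]$-module, and (2) follows.
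\end{proof}

\section{Duals in Low Dimension}\label{duals}

Over a regular local ring of dimension at most two, each $E_n^*$ is free of rank at most $\nu(E_n)$. This section treats dimensions three and four. We begin with a quantitative version of the usual d\'evissage argument for generic freeness.

\begin{lemma}\label{linear}
Let $A$ be a domain and $\p$ a prime ideal with $A/\p$ infinite. Let $E$ be a family over $S=A[\chi_1,\ldots,\chi_r]$ such that $(E_n)_\p$ is free for all $n$. There exists $a\in A\setminus\p$ such that $a^{n+1}\Ext^1_A(E_n,-)=0$ for all $n$.
\end{lemma}

\begin{proof}
We induct on $r$. If $r=0$, then $E$ is a finitely generated $A$-module that is free at $\p$, so multiplication by some $a\notin\p$ factors through a free module.

Let $r\geq1$, and let $\kappa$ be the residue field of $A_\p$. Choose a graded map $F\to E$, with $F$ a finitely generated free $S$-module, such that $F\otimes_A\kappa\to E\otimes_A\kappa$ is injective and has torsion cokernel over $\kappa[\chi_1,\ldots,\chi_r]$. Each map $(F_n)_\p\to(E_n)_\p$ is then split injective. Thus $F\to E$ is injective, and the components of $E'=E/F$ are free at $\p$. Since $\Ext^1_A(E'_n,-)$ surjects onto $\Ext^1_A(E_n,-)$, it is enough to treat $E'$.

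By Nakayama's lemma $E'_{\p S}=0$. So $E'$ is annihilated by a form $g\notin\p S$, which we may take of degree $m\geq1$. As $A/\p$ is infinite, after a change of variables $\chi_j\mapsto\chi_j+a_j\chi_r$ for $j<r$ we may assume that the coefficient $a$ of $\chi_r^m$ in $g$ is not in $\p$. Set $S'=A[\chi_1,\ldots,\chi_{r-1}]$. Let $E''$ be the $S'[a\chi_r]$-submodule of $E'$ spanned by a finite set of homogeneous $S$-generators. Then $a^nE'_n\subseteq E''_n\subseteq E'_n$. Moreover, $E''$ is finitely generated over $S'$, because $a^{m-1}g$ is a monic polynomial in $a\chi_r$ over $S'$.

By induction, there is $b\notin\p$ with $b^{n+1}\Ext^1_A(E''_n,-)=0$ for all $n$. Multiplication by $a^n$ on $E'_n$ factors through $E''_n$, so $(ab)^{n+1}$ annihilates $\Ext^1_A(E'_n,-)$.
\end{proof}

\begin{theorem}\label{bound}
Let $(A,\n,k)$ be a regular local ring of dimension $d\in\{3,4\}$, and let $E$ be a family over $S=A[\chi_1,\ldots,\chi_r]$ with $r\geq2$. Then $\nu(E_n^*)=O(n^{r+d-4})$.
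\end{theorem}

\begin{proof}
Dividing $E$ by its $A$-torsion does not change $E_n^*$, so we assume that each $E_n$ is torsion-free. Then Lemma \ref{linear} applies at every prime of height one. Let $J$ be the ideal generated by all the elements it provides. Then $\dim A/J\leq d-2\leq2$. If $e$ of these elements generate $J$, then
\begin{equation}\label{killed}
J^{e(n+1)}\Ext^1_A(E_n,-)=0\quad\text{for all }n.
\end{equation}

Choose a graded map $\iota\colon E\to F$, with $F$ a finitely generated free $S$-module, that becomes an isomorphism after inverting a nonzero form $g\in S$. Let $a\in A$ be a nonzero coefficient of $g$. By prime avoidance there is a regular system of parameters $z_1,\ldots,z_d$ such that both $J+(z_1,z_2)$ and $(a,z_1,\ldots,z_{d-1})$ contain a power of $\n$. Set
$$\ov A=A/(z_1,z_2)\quad\text{and}\quad D=A/(z_1,\ldots,z_{d-1}).$$
Thus $D$ is a discrete valuation ring and $g$ is nonzero in $D[\chi_1,\ldots,\chi_r]$.

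The module $L_n=\Hom_A(E_n,\ov A)$ is free over $\ov A$, since it is a dual over a regular ring of dimension at most two. Its rank is at most $\nu(E_n)=O(n^{r-1})$. Let $C_n$ be the cokernel of the natural map $E_n^*\to L_n$. It is an $\ov A$-module that embeds in $\Ext^1_A(E_n,(z_1,z_2))$. By \eqref{killed}, it is annihilated by $\n^{h}$ for some $h=h(n)=O(n)$. The theorem follows from the two estimates
\begin{equation}\label{estimates}
\nu(E_n^*)\leq\rank L_n+3\ell(C_n)\quad\text{and}\quad\ell(C_n)=O(n^{r+d-4}).
\end{equation}

For the first, take a presentation $P_1\to P_0\to E_n\to0$ by finitely generated free modules, and let $T=\Coker(P_0^*\to P_1^*)$. Then $E_n^*$ is a second syzygy of $T$, so there is an exact sequence
$$0\to\Tor_2^A(T,\ov A)\to E_n^*\otimes_A\ov A\to L_n\to\Tor_1^A(T,\ov A)\to0.$$
In particular $\Tor_1^A(T,\ov A)=C_n$. The image of the middle map needs at most $\rank L_n+\ell(\Tor_1^{\ov A}(C_n,k))\leq\rank L_n+2\ell(C_n)$ generators. So it suffices to show that $\ell(\Tor_2^A(T,\ov A))\leq\ell(C_n)$.

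Let $T'\subseteq T$ consist of the elements annihilated by a power of $(z_1,z_2)$. The submodule $\Ext^1_A(E_n,A)$ of $T$ has torsion-free quotient, so it contains $T'$. By \eqref{killed}, $T'$ has finite length. The modules $\Tor^A_*(-,\ov A)$ are the Koszul homology on $z_1,z_2$. Hence $\Tor_2^A(T/T',\ov A)=0$, and the alternating sum of the lengths of the $\Tor_j^A(T',\ov A)$ is zero. Therefore
$$\ell(\Tor_2^A(T,\ov A))=\ell(\Tor_2^A(T',\ov A))\leq\ell(\Tor_1^A(T',\ov A))\leq\ell(\Tor_1^A(T,\ov A)),$$
as required.

For the second estimate, given an $A$-module $W$ we set
$$Z_n(W):=\Coker\bigl(\Hom_A(F_n,W)\to\Hom_A(E_n,W)\bigr).$$
Every map $F_n\to\ov A$ lifts to $A$, so $C_n$ is a quotient of $Z_n(\ov A)$. Let $E'$ and $E''$ be the kernel and cokernel of $\iota\otimes_AD$. There is an exact sequence
$$0\to\Ext^1_D(E''_n,D)\to Z_n(D)\to\Hom_D(E'_n,D).$$
A power of $g$ annihilates $E'$, so $\rank_DE'_n=O(n^{r-2})$. The $D$-torsion submodule of $E''$ is finitely generated over $D[\chi_1,\ldots,\chi_r]$, so $\ell(\Ext^1_D(E''_n,D))=O(n^{r-1})$. Since $D$ is a discrete valuation ring, every submodule $Z$ of $Z_n(D)$ satisfies
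\begin{equation}\label{dvr}
\ell(Z/z_d^{h}Z)\leq h\rank_DE'_n+\ell(\Ext^1_D(E''_n,D))=O(n^{r-1}).
\end{equation}
If $d=3$, then $\ov A=D$, and \eqref{dvr} gives $\ell(C_n)=O(n^{r-1})$.

Suppose $d=4$, so that $D=\ov A/z_3\ov A$. The map $L_n/z_3L_n\to\Hom_A(E_n,D)$ is injective, and the corresponding map for $F_n$ is bijective. Hence $Z_n(\ov A)/z_3Z_n(\ov A)$ embeds in $Z_n(D)$, and \eqref{dvr} gives $\ell(C_n/z_3C_n)=O(n^{r-1})$. As $z_3^hC_n=0$, we conclude that $\ell(C_n)\leq h\,\ell(C_n/z_3C_n)=O(n^r)$. This proves \eqref{estimates}.
\end{proof}

\begin{example}\label{binary}
Let $A$ be a regular local ring with regular system of parameters $x_1,\ldots,x_d$, where $d\geq3$, and set
$$E=A[\chi_1,\chi_2]/(g),\qquad g=\sum_{j=1}^dx_j\chi_1^{j-1}\chi_2^{d-j}.$$
For $n\geq d-1$, the module $E_n^*$ is the kernel of the map $A^{n+1}\to A^{n-d+2}$ dual to multiplication by $g$. The form $g$ is nonzero over the residue field of every nonmaximal prime, so the maximal minors of this map generate an ideal of grade $d$. Hence the Buchsbaum--Rim complex is a minimal free resolution of its cokernel \cite[A2.10]{Eisbook}. The term in degree two is $\bigwedge^{n-d+3}A^{n+1}$, and so
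$$\nu(E_n^*)=\binom{n+1}{d-2}.$$
For $d=3,4$ this attains the bound of Theorem \ref{bound}.
\end{example}

\section{Substitutions}\label{subst}

In this section $(B,\n,k)$ is a local ring and $P=B[\tau_1,\ldots,\tau_m]$ is a standard graded polynomial ring.

\begin{definition}\label{defsub}
Let $W$ be a finitely generated $\N$-graded free $P$-module, and let $\sigma_1,\ldots,\sigma_q$ be graded $B$-algebra endomorphisms of $P$. For $1\leq i\leq p$, let $w_{i1},\ldots,w_{iq}\in W$ be homogeneous of a common degree $d_i\geq0$. The quotient $C$ of $W$ by the $B$-span of the elements
$$\sum_{j=1}^q\sigma_j(h)w_{ij}\qquad(h\in P,\ 1\leq i\leq p)$$
is called a \emph{substitution module over $B$ in $m$ variables}.
\end{definition}

A substitution module is a graded $B$-module, but it need not be a $P$-module. Nevertheless it can be recovered from a family, once two variables are adjoined to $B$. The device of isolating a matrix in one multidegree of two auxiliary variables is familiar from Katzman's example \cite{Kat}.

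\begin{Construction}\label{const}
Keep the notation of Definition \ref{defsub}. Form the graded free $P$-module
$$V=W\oplus\bigoplus_{i,j}Pe_{ij},\qquad\deg e_{ij}=d_i.$$
For $1\leq l\leq m$, let $b_l\colon V\to V$ be multiplication by $\tau_l$. Let $a_l\colon V\to V$ be zero on $W$ and multiplication by $\sigma_j(\tau_l)$ on $Pe_{ij}$. These $2m$ operators commute and have degree one. Set
$$f_i=\sum_je_{ij}\quad\text{and}\quad g_{ij}=e_{ij}-w_{ij}.$$
Let $F$ be the $B[a_1,\ldots,a_m]$-submodule of $V$ generated by the $f_i$, and $G$ the $B[b_1,\ldots,b_m]$-submodule generated by the $g_{ij}$. Then $V=W\oplus G$, and the projection onto $W$ sends $h(a_1,\ldots,a_m)f_i$ to $\sum_j\sigma_j(h)w_{ij}$. Hence
$$V/(F+G)\cong C.$$

Let $\chi_l$ and $\chi_{m+l}$ act on $V[x^{\pm1},y^{\pm1}]$ as $xa_l$ and $yb_l$, respectively. Choose $e$ so that $V_{\leq e}$ contains the $e_{ij}$ and a $P$-basis of $W$. Define $\widetilde E$ to be the $B[x,y][\chi_1,\ldots,\chi_{2m}]$-submodule generated by
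$$V_{\leq e},\qquad\text{the }y^{-1}f_i,\qquad\text{and the }x^{-1}g_{ij}.$$
It is a family, with $\widetilde E_n\subseteq V_n[x^{\pm1},y^{\pm1}]$. Finally, let $A$ be the localization of $B[x,y]$ at $(\n,x,y)$, or its completion, and set $E=\widetilde E\otimes_{B[x,y]}A$.
\end{Construction}

\begin{theorem}\label{encode}
The family $E$ over $A[\chi_1,\ldots,\chi_{2m}]$ of Construction \ref{const} has the following properties.
\begin{enumerate}
\item $\nu(E_n^*)\geq\nu(\Hom_B(C_n,B))$ for all $n$.
\item Suppose that $B=k[z]/(z^2)$, that the $\sigma_j$ are defined over $k$, and that $\ell(C_n)\leq1$. Then $\nu(E_n^*)=\rank_BV_n+2\ell(C_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n$. Using multi-indices $I,J\in\N^m$, the $B[x,y]$-module $\widetilde E_n$ is generated by those elements
\begin{equation}\label{gens}
x^{|I|}y^{|J|}a^Ib^Jv\ \ (v\in V_{\leq e}),\qquad x^{|I|}y^{|J|-1}a^Ib^Jf_i,\qquad x^{|I|-1}y^{|J|}a^Ib^Jg_{ij}
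\end{equation}
whose coefficient lies in $V_n$. Let $G(\alpha)\subseteq V_n$ be the span of the coefficients of the generators in which the exponent of $x$ is less than $-\alpha$. Define $F(\beta)$ in the same way, using the exponent of $y$. From \eqref{gens} one reads off
\begin{align*}
G(\alpha)&=0\ \ (\alpha\geq1),&G(0)&=G_n,&G(\alpha)&=V_n\ \ (\alpha\leq-1),\\
F(\beta)&=0\ \ (\beta\geq1),&F(0)&=F_n,&F(\beta)&=V_n\ \ (\beta\ll0).
\end{align*}

The module $H=\Hom_{B[x,y]}(\widetilde E_n,B[x,y])$ is $\Z^2$-graded by the exponents of $x$ and $y$. Since $\widetilde E_n[1/xy]=V_n[x^{\pm1},y^{\pm1}]$, an element of bidegree $(\alpha,\beta)$ has the form $x^\alpha y^\beta\phi$ for a unique $\phi\in V_n^*:=\Hom_B(V_n,B)$. Such a map sends $\widetilde E_n$ into $B[x,y]$ exactly when $\phi$ vanishes on $G(\alpha)$ and on $F(\beta)$. Thus
$$H_{\alpha,\beta}=G(\alpha)^\perp\cap F(\beta)^\perp\subseteq V_n^*,$$
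and $x$ and $y$ act by the inclusions. In particular, $H_{0,0}=\Hom_B(C_n,B)$. By flatness $E_n^*=H\otimes_{B[x,y]}A$, so
\begin{equation}\label{count}
\nu(E_n^*)=\sum_{\alpha,\beta}\nu\bigl(H_{\alpha,\beta}/(H_{\alpha-1,\beta}+H_{\alpha,\beta-1})\bigr).
\end{equation}

By the graded Nakayama lemma, $H$ is generated by $\nu(E_n^*)$ homogeneous elements. Each of them has at most one monomial multiple of bidegree $(0,0)$. This proves (1).

For (2), set $\varepsilon=\ell(C_n)$, so that $\ell(H_{0,0})=\varepsilon$. The $g_{ij}$ lie in $V_{\leq e}$, so only the first two kinds of generators in \eqref{gens} are needed to span $F(\beta)$. Hence $F(\beta)$ is extended from a $k$-subspace, and is a direct summand of $V_n$. So is $G_n$. Also note that an element of a free $B$-module $L$ that is annihilated by $z$ lies in $zL$. This applies to all elements of $H_{0,0}$.

Only terms with $\alpha\in\{0,1\}$ and $\beta\leq1$ contribute to \eqref{count}.
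\begin{itemize}
\item For $\alpha=0$ and $\beta\leq0$, the modules $H_{0,\beta}$ filter $H_{0,0}$. The total is $\varepsilon$.
\item For $(\alpha,\beta)=(0,1)$, the term is $\nu(G_n^\perp/H_{0,0})=\rank G_n^\perp$.
\item For $\alpha=1$ and $\beta\leq0$, we have $H_{0,\beta}\subseteq zF(\beta)^\perp$, so the term is $\rank F(\beta)^\perp-\rank F(\beta-1)^\perp$. The total is $\rank F_n^\perp$.
\item For $(\alpha,\beta)=(1,1)$, the term is $\nu(V_n^*/(F_n^\perp+G_n^\perp))$. The reductions of $F_n^\perp$ and $G_n^\perp$ modulo $z$ intersect in the $k$-dual of $C_n\otimes_Bk$. So the term is $\rank V_n-\rank F_n^\perp-\rank G_n^\perp+\varepsilon$.
\end{itemize}
The sum is $\rank V_n+2\varepsilon$.
\end{proof}

Next we show that a substitution module can read the digits of its degree. The sequences that arise are the regular sequences of Allouche and Shallit \cite{AS}.

\begin{chunk}\label{words}
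Let $L$ be a finitely generated free $B$-module with endomorphisms $U_0=\id$ and $U_1,\ldots,U_9$. Define $U(n)$ for $n\in\N$ by
$$U(0)=\id\quad\text{and}\quad U(10j+d)=U(j)U_d\quad\text{for }0\leq d\leq9.$$
So $U(n)$ is the product of the $U_d$ over the decimal digits $d$ of $n$, in the order written. Since $U(10n)=U(n)$, every nonempty product of $U_1,\ldots,U_9$ equals $U(n)$ for infinitely many $n$.
\end{chunk}

\begin{lemma}\label{digits}
In the setting of \ref{words}, let $w_0,w_1\in L$. There is a substitution module $C$ in three variables, with substitutions defined over $\Z$, such that
$$C_n\cong L/B(U(n)w_1-w_0)\quad\text{for all }n.$$
\end{lemma}

\begin{proof}
Let $W=B[\tau_1,\tau_2,\tau_3]\otimes_BL$. Let $C$ be its quotient by the span of the following elements, where $h\in P$, $0\leq d\leq9$, and $w$ runs through a basis of $L$:
\begin{gather*}
h(\tau_1,\tau_2,\tau_3)(\tau_1^{10}-\tau_2\tau_3^9)\otimes w,\\
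h(0,\tau_2,\tau_3)\tau_1^d\otimes w-h(0,\tau_1,\tau_3)\tau_3^d\otimes U_dw,\\
h(0,0,\tau_1)\otimes w_1-h(0,0,\tau_3)\otimes w_0.
\end{gather*}
This is a substitution module. Fix $n$ and write $[i,j]=\tau_1^i\tau_2^j\tau_3^{n-i-j}$ for $i+j\leq n$. Taking $h$ to be a monomial, the relations in degree $n$ become
\begin{align*}
[i,j]\otimes w&=[i-10,j+1]\otimes w&&\text{if }i\geq10,\\
[i,j]\otimes w&=[j,0]\otimes U_iw&&\text{if }i\leq9,\\
[n,0]\otimes w_1&=[0,0]\otimes w_0.
\end{align*}
Order the monomials lexicographically by $(i+10j,i)$. The relation of the second kind for $[0,0]$ is trivial. For every other monomial, $[i,j]\otimes w$ is the left side of exactly one relation of the first two kinds, and the right side involves a smaller monomial. So the quotient of $W_n$ by these relations is $[0,0]\otimes L\cong L$. By induction along the order, $[i,j]\otimes w$ maps to $U(i+10j)w$. The last relation then reads $U(n)w_1=w_0$.
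\end{proof}

\begin{chunk}
Now let $B=k\ps{z_1,z_2,z_3}$, and let $B_0$ be the image of $\Z[z_1,z_2,z_3]$ in $B$. For $\bm h\in B^4$, write $\syz(\bm h)$ for the minimal number of generators of the kernel of the map $B^4\to B$ given by $\bm h$.
\end{chunk}

The following consequence of linkage is well known.

\begin{lemma}\label{link}
For each $r\in\N$ there exist $\bm h\in B_0^4$ and $m\geq1$ such that $\syz(\bm h')\geq r$ for all $\bm h'\in\bm h+\n^mB^4$.
\end{lemma}

\begin{proof}
We may assume that $r\geq3$ is odd. Let $k_0$ be the prime field of $k$ and $(B_1,\n_1)$ the localization of $k_0[z_1,z_2,z_3]$ at the origin. By \cite[Section 6]{BE}, there is an $\n_1$-primary ideal $J$ with $B_1/J$ Gorenstein and $\nu(J)=r$. Let $\fb\subseteq\n_1J$ be generated by a regular sequence of length three, and set $I=(\fb:J)$.

Then $I/\fb$ is a canonical module of $B_1/J$, hence cyclic. So $I$ is generated by four elements, and after multiplying them by units we may assume they form an element $\bm h$ of $B_0^4$. The canonical module of $B_1/I$ is $J/\fb$, so the Betti numbers of $B_1/I$ satisfy $\beta_3=r$ and $\beta_2=\beta_3+\beta_1-1\geq r$. Choose $m$ with $\n^m\subseteq\n IB$. By Nakayama's lemma, each $\bm h'\in\bm h+\n^mB^4$ generates $IB$, and so $\syz(\bm h')\geq\beta_2$.
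\end{proof}

\begin{theorem}\label{liouville}
Let $k$ be a field and $A=k\ps{x_1,\ldots,x_5}$. For every function $\gamma\colon\N\to\N$ there is a family $E$ over $A[\chi_1,\ldots,\chi_6]$ with
$$\sum_{l\leq n}\nu(E_l^*)\geq\gamma(n)\quad\text{for all }n.$$
\end{theorem}

\begin{proof}
We may assume that $\gamma$ is nondecreasing. Identify $A$ with $B\ps{x,y}$, where $B=k\ps{z_1,z_2,z_3}$. Let $L=B^6$, with coordinates $(\zeta_1,\ldots,\zeta_4,\xi,\eta)$. Each of the following endomorphisms changes one coordinate:
\begin{itemize}
\item $U_d$ replaces $\zeta_d$ by $\zeta_d+\xi$, for $d=1,2,3,4$;
\item $U_5,U_6,U_7,U_8$ multiply $\xi$ by $z_1,z_2,z_3,-1$, respectively;
\item $U_9$ replaces $\xi$ by $\eta$.
\end{itemize}
Set $w_1=(\bm0,1,1)$. Starting from $(\bm p,1,1)$, one can make $\xi$ equal to any signed monomial, add it to any coordinate of $\bm p$, and then reset $\xi$ to $1$. Hence for every $\bm p\in B_0^4$ there are infinitely many $n$ with $U(n)w_1=(\bm p,1,1)$.

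Given $\bm\theta\in B^4$, apply Lemma \ref{digits} with $w_0=(\bm\theta,1,1)$, and then Theorem \ref{encode}(1). This gives a family $E(\bm\theta)$ over $A[\chi_1,\ldots,\chi_6]$ such that
\begin{equation}\label{test}
\nu(E(\bm\theta)_n^*)\geq\syz(\bm\theta-\bm p)\quad\text{whenever }U(n)w_1=(\bm p,1,1).
\end{equation}

We construct two values of $\bm\theta$ by alternating approximations. Define $\bm p_j\in B_0^4$ and $e_j,n_j\in\N$ recursively, with $n_0<n_1<\cdots$ and $U(n_j)w_1=(\bm p_j,1,1)$. Start with $\bm p_0=\bm p_1=\bm0$, $e_0=e_1=0$, $n_0=0$ and $n_1=9$. Given the terms with indices $j$ and $j+1$, take $\bm h$ and $m$ from Lemma \ref{link} for $r=\gamma(n_{j+1})$, and set
$$\bm p_{j+2}=\bm p_j+z_1^{e_j}\bm h\quad\text{and}\quad e_{j+2}=e_j+m.$$
Then choose $n_{j+2}>n_{j+1}$ with $U(n_{j+2})w_1=(\bm p_{j+2},1,1)$.

The sequences $(\bm p_{2j})$ and $(\bm p_{2j+1})$ converge in $B^4$. Call their limits $\bm\theta_0$ and $\bm\theta_1$. If $i\in\{0,1\}$ has the parity of $j$, then
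$$\bm\theta_i-\bm p_j\in z_1^{e_j}(\bm h+z_1^mB^4),$$
with $\bm h$ and $m$ as in step $j$. Since $B$ is a domain, the common factor $z_1^{e_j}$ does not affect syzygies. So $\syz(\bm\theta_i-\bm p_j)\geq\gamma(n_{j+1})$.

Let $E=E(\bm\theta_0)\oplus E(\bm\theta_1)$. Given $n$, choose $j$ with $n_j\leq n<n_{j+1}$. By \eqref{test}, $\nu(E^*_{n_j})\geq\gamma(n_{j+1})\geq\gamma(n)$.
\end{proof}

\begin{corollary}\label{families}
Let $k$ be a field, let $(d,c)$ be $(5,7)$ or $(13,2)$, and let $\gamma\colon\N\to\N$ be a function. There is a family $E'$ over $k\ps{x_1,\ldots,x_d}[\chi_1,\ldots,\chi_c]$ with $\nu((E'_n)^*)\geq\gamma(n)$ for all $n\geq1$.
\end{corollary}

\begin{proof}
For $(5,7)$, take $A$ and $E$ from Theorem \ref{liouville} and set $E'=E\otimes_AA[\chi_7]$. Then $E'_n\cong\bigoplus_{l\leq n}E_l$.

For $(13,2)$, we turn the six operators into variables of the base ring. Take $A$ and $E$ from Theorem \ref{liouville} for the function $(n+1)^6\gamma(n+1)$, and rename the operators $v_1,\ldots,v_6$. Set $B=A\ps{v_1,\ldots,v_6}$ and $B(n)=B/(v_1^n,\ldots,v_6^n)$. The $A$-algebra $B(n)$ is free of rank $n^6$, and $\Hom_A(B(n),A)\cong B(n)$ as $B(n)$-modules. Hence
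$$H(n):=\Hom_{A[\bm v]}(E,B(n))\cong\Hom_A(E/(v_1^n,\ldots,v_6^n)E,A).$$
As an $A$-module, the right side has $\bigoplus_{l<n}E_l^*$ as a direct summand. So $H(n)$ needs at least $n^6\gamma(n)$ generators over $A$, and therefore at least $\gamma(n)$ over $B$.

Choose a finite free presentation $\Phi\colon L_1\to L_0$ of the $B$-module $E\otimes_{A[\bm v]}B$. Let $C$ be the quotient of $B[\tau]\otimes_B(L_0\oplus L_1^6)$ by the span of the elements
$$\bigl(h(\tau)\Phi w,\ h(v_1\tau)w,\ldots,h(v_6\tau)w\bigr)\qquad(h\in B[\tau],\ w\in L_1).$$
This is a substitution module in one variable. The module $\Hom_B(C_n,B)$ consists of the tuples of linear forms $(\phi,\phi_1,\ldots,\phi_6)$ with $\phi\Phi+\sum_jv_j^n\phi_j=0$. Reducing $\phi$ modulo $(v_1^n,\ldots,v_6^n)$ maps it onto $H(n)$. Now Theorem \ref{encode}(1) gives the required family over $B\ps{x,y}[\chi_1,\chi_2]$.
\end{proof}

\section{Growth of Tor}\label{main}

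We start with the positive results.

\begin{theorem}\label{lower}
If $R$ is a local complete intersection, then $\cx_R(M,N)\leq\tcx_R(M,N)$. Equality holds when $\cx_R(M,N)\leq1$.
\end{theorem}

\begin{proof}
Assume the triple is standard, and write $R=Q/(f_1,\ldots,f_c)$ with $Q$ regular and $\f$ a regular sequence. Set $r=\tcx_R(M,N)$. Since $\cx_R(M,N)\leq c$, we may assume $r\leq c$.

Let $T=\Tor^R_*(M,N)$. A finitely generated graded $\Poly$-submodule of $T^\vee$ is annihilated by some $\m^e$, and so lies in $(T/\m^eT)^\vee$. Its component of cohomological degree $i$ therefore has length $O(i^{r-1})$, and its Krull dimension is at most $r$. Thus $\dim\Poly/\p\leq r$ for every prime $\p$ in the support of $T^\vee$.

Let $\xx$ be a system of parameters of $R$ and set $L=N/\xx N$. Dividing by one element of $\xx$ at a time, the long exact sequences show that the support of $\Tor^R_*(M,L)^\vee\cong\Ext^*_R(M,L^\vee)$ is contained in that of $T^\vee$. This module is finitely generated by \ref{gull}(1), so $\cx_R(M,L^\vee)\leq r$. Take $Q'$ as in \ref{intermediate} for the pair $(M,L^\vee)$. By Matlis duality, $\Tor_i^{Q'}(M,L)=0$ for $i\gg0$. Nakayama's lemma gives $\Tor_i^{Q'}(M,N)=0$ for $i\gg0$. Now \ref{gull}(2) and \ref{intermediate} yield $\cx_R(M,N)\leq r$.

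If $\cx_R(M,N)$ is $0$ or $1$, then the complex $\Gamma\boxtimes Y$ of Lemma \ref{model} is bounded or eventually periodic, respectively. This gives the last assertion.
\end{proof}

\begin{theorem}\label{upper}
Let $R$ be a local complete intersection and set $\delta=\delta_R(M,N)$.
\begin{enumerate}
\item If $\delta\leq1$, then $\Poin^R_{M,N}(t)$ is rational.
\item If $R$ contains a field and $\delta\leq3$, then $\tcx_R(M,N)=\cx_R(M,N)$.
\item If $R$ contains a field and $\delta=4$, then $\tcx_R(M,N)\leq\cx_R(M,N)+1$.
\item If $R$ is essentially of finite type over a field, then $\tcx_R(M,N)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1)--(3) we assume that the triple is standard.

(1) Write $R=Q/(\f)$ with $Q$ regular, and set $T=\Tor^R_*(M,N)$. It is enough to show that the graded $\Poly$-module $(T/\m T)^\vee$ is finitely generated. If $\dim R=0$, this follows from \ref{gull}(1). Otherwise, choose a system of parameters $\yy,x$ of $R$ with $\yy$ in the ideal $\fa$ of Lemma \ref{ann}. The module $T/xT$ embeds in $\Tor^R_*(M,N/xN)$, which is annihilated by $\fa^2$ in large degrees. Replace the elements of $\yy$ by suitable powers, and set $L=N/(\yy,x)N$. By \ref{cut}, in large degrees $T/\m T$ is a subquotient of a shift of $\Tor^R_*(M,L)$. The Matlis dual of the latter is $\Ext_R^*(M,L^\vee)$, which is finitely generated.

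(2) and (3) By Theorem \ref{lower}, we may assume that $r=\cx_R(M,N)\geq2$, and only upper bounds are needed. Take $A$ and $E$ as in Proposition \ref{tofamily}. If $\delta\leq2$, then $E_n^*$ is free of rank $O(n^{r-1})$. By Theorem \ref{bound}, $\nu(E_n^*)$ is $O(n^{r-1})$ if $\delta=3$ and $O(n^r)$ if $\delta=4$.

(4) Write $R=Q/(\f)$, where $Q$ is a localization of a polynomial ring $P$ in $m$ variables over a field and $\f$ is a regular sequence of length $c$. We may assume $c\geq1$. For a bounded Koszul resolution $F$ of $M$, the complex $\Gamma\boxtimes(F\otimes_QN)$ has $O(i^{c-1})$ copies of $N$ in degree $i$. Its differentials are given by matrices with entries in a fixed finite subset of $Q$. Fix a presentation of $N$ over $Q$ and clear denominators. Then the module of cycles in degree $i$ is a quotient of $(\Ker\Phi_i)\otimes_PQ$, where $\Phi_i$ is a matrix over $P$ with $O(i^{c-1})$ rows and columns whose entries have degree at most some constant $D\geq1$.

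By Hermann's theorem, the kernel of such a matrix with $p$ rows is generated by vectors whose entries have degree at most $(2pD)^{2^m}$; see \cite{Her} and \cite[Section 3]{Asch}. These vectors span a vector space whose dimension is bounded by a polynomial in $i$.
\end{proof}

We turn to the first theorem of the introduction.

\begin{theorem}\label{wild}
Let $k$ be a field, $Q=k\ps{x_1,\ldots,x_d,u_1,\ldots,u_e}$, and $\f=f_1,\ldots,f_c$ a $Q$-regular sequence in $(\uu)^2$. Set $R=Q/(\f)$ and $N=Q/(\uu)$. Assume that $d\geq5$ and $c\geq7$, or that $d\geq13$ and $c\geq2$. For every function $g\colon\N\to\N$ there is a finitely generated $R$-module $M$ such that
$$\nu(\Tor_i^R(M,N))\geq g(i)\quad\text{for all }i\geq1.$$
\end{theorem}

\begin{proof}
Set $A=Q/(\uu)$ and $\gamma(n)=\max\{g(i):i\leq2n+1\}$. Take the family provided by Corollary \ref{families}, extend scalars to $A$, and let any additional operators act as zero. This gives a family $E$ over $A[\chi_1,\ldots,\chi_c]$ with $\nu(E_n^*)\geq\gamma(n)$ for all $n\geq1$. Let $M$ and $s$ be as in Proposition \ref{realize}. For $i\geq1$, the integer $n=\lfloor(i+s)/2\rfloor$ satisfies $n\geq1$ and $i\leq2n+1$. Hence
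\[\nu(\Tor_i^R(M,N))\geq\nu(E_n^*)\geq\gamma(n)\geq g(i).\qedhere\]
\end{proof}

Taking $c=2$ and $g(i)=i!$, and using Theorem \ref{lower}, gives the following.

\begin{corollary}
Over every field there is a complete intersection $R$ of codimension two with modules $M$ and $N$ such that $\cx_R(M,N)=2$, while $\tcx_R(M,N)=\infty$ and $\Poin^R_{M,N}(t)$ has radius of convergence zero. \qed
\end{corollary}

It remains to see that parts (1)--(3) of Theorem \ref{upper} are sharp. The examples below are algebraic. They also show that the finite number in part (4) is not bounded in terms of the codimension.

\begin{theorem}\label{sharp}
Let $k$ be a field and set
$$R_{d,c}=k[x_1,\ldots,x_d,u_1,\ldots,u_c]_{(\xx,\uu)}/(u_1^2,\ldots,u_c^2).$$
\begin{enumerate}
\item Over $R=R_{2,7}$ there are modules $M$ and $N$ such that $\Poin^R_{M,N}(t)$ is not rational.
\item Over $R=R_{d,2}$ with $d\geq4$ there are modules $M$ and $N$ with $\cx_R(M,N)=2$ and $\tcx_R(M,N)=d-1$.
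\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $B=k[z]/(z^2)$ and $L=B$. Take $U_7=0$ and $U_j=\id$ for $j\neq7$, with $w_1=1$ and $w_0=z$. In Lemma \ref{digits} we then have $C_n\cong k$ if the digit $7$ occurs in $n$, and $C_n=0$ otherwise. The sequence $\ell(C_n)$ takes the values $0$ and $1$. It has infinitely many zeros and arbitrarily long runs of ones, so it is not eventually periodic. Hence $\sum_n\ell(C_n)t^n$ is not rational.

By Theorem \ref{encode}(2), there is a family $E$ over $A[\chi_1,\ldots,\chi_6]$, where $A=B[x,y]_{(x,y,z)}$, such that $\sum_n\nu(E_n^*)t^n$ is not rational. Let $Q$ be the localization of $A[u_1,\ldots,u_6]$ at the origin, and set $f_j=u_j^2$. Then $Q/(\f)\cong R_{2,7}$, and Proposition \ref{realize}(2) gives the result with $N=A$.

(2) Apply Proposition \ref{realize}(2) to the family of Example \ref{binary}, with $N=A=k[x_1,\ldots,x_d]_{(\xx)}$. This gives $\tcx_R(M,N)=d-1$. We have $\cx_R(M,N)\leq2$, and a smaller value is excluded by Theorem \ref{lower}.
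\end{proof}

\end{document}
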